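\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\newcommand{\defined}[1]{\underline{#1}}
\newcommand{\G}{\mathbf G}
\newcommand{\T}{\mathbf T}
\newcommand{\U}{\mathbf U}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\K}{\mathbf K_2}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\SC}{\mathrm{sc}}
\newcommand{\CExt}{\mathsf{CExt}}
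\newcommand{\BD}{\mathsf{BD}}

\begin{document}

\title{Covering groups over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brylinski and Deligne classified the central extensions of a reductive group by $\K$ when the base is regular and of finite type over a field. Weissman treated discrete valuation rings which have finite residue field or contain a field. We prove that the same three invariants classify these extensions over every regular scheme. For split groups, and for groups split by a cover of invertible degree, they do so over every scheme, including singular and nonreduced ones. For any reductive group over any base, the classification holds after \'etale stackification.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}

A central extension $\K\hookrightarrow\G'\twoheadrightarrow\G$ of a reductive group over a local field gives rise to topological covering groups. For tame covers, a model of $\G'$ over the ring of integers supplies the splitting needed to speak of unramified representations. One would therefore like to classify such extensions over rings as well as over fields. Rings of integers, their orders and finite quotients, and the parameter spaces of families of groups are all natural bases.

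Brylinski and Deligne \cite[Theorem 7.2]{BD} give a classification by triples $(Q,\mathscr D,f)$ when the base is regular and of finite type over a field. Weissman \cite{Wei} proves the same classification over a discrete valuation ring which has finite residue field or contains a field, and obtains partial results over other Dedekind domains. Both works rest on the Gersten resolution and on homotopy invariance. Li \cite[Theorem 3.1]{Li} has recently established exactness at the first two places of the Gersten complex of $K_2$ for all regular local rings, but both tools fail on singular schemes. Over a general base, Zhao \cite{Zha} classifies different objects, the \'etale metaplectic covers, whose coefficients are finite of invertible order. Here we treat $\K$ itself over a general base.

\subsection*{Main results}

Let $\G$ be a reductive group over a scheme $S$, and let $\T$ be a maximal torus with cocharacter sheaf $\mathscr Y$. We write $\CExt_S(\G,\K)$ for the Picard category of central extensions on the big Zariski site. We write $\BD_S(\G,\T)$ for the Picard category of triples $(Q,\mathscr D,f)$, where
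\begin{itemize}
\item $Q$ is a Weyl-invariant integral quadratic form on $\mathscr Y$, with bilinear form $B_Q$;
\item $\mathscr D$ is a central extension of $\mathscr Y$ by $\Gm$, with commutator $(-1)^{B_Q}$;
\item $f\colon\mathscr D_Q\to\mathscr D$ is a map of extensions over the inclusion $\mathscr Y_\SC\subset\mathscr Y$ of the coroot lattice.
\end{itemize}
The canonical extension $\mathscr D_Q$, and a functor
$$\BD_S\colon\CExt_S(\G,\K)\longrightarrow\BD_S(\G,\T)$$
extending those of \cite{BD,Wei}, are constructed for every $S$ in \S\ref{Invariants}.

Call $\G$ \defined{tame} at $s\in S$ if it splits over a finite \'etale Galois cover of $\Spec\OO_{S,s}$ whose degree is invertible in $\OO_{S,s}$.

\begin{mainthm}
Let $\G$ be a reductive group over a scheme $S$, with maximal torus $\T$.
\begin{enumerate}
\item Suppose that for each $s\in S$, either $\OO_{S,s}$ is regular or $\G$ is tame at $s$. Then $\BD_S$ is an equivalence of Picard categories.
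\item With no hypothesis, $\BD(\G,\T)$ is the \'etale stack associated to $\CExt(\G,\K)$.
\item If $S$ is connected and $\T$ splits over a finite \'etale cover of any degree, then $\BD_S$ is essentially surjective.
\end{enumerate}
\end{mainthm}

Part (1) applies to all reductive groups over all regular schemes, and in particular over all Dedekind domains. It applies to split groups over all schemes, and to semisimple groups over all $\QQ$-schemes. For example, over any connected scheme $S$, the extensions of $\Gm$ by $\K$ are classified by $\ZZ\times\Pic(S)$, and each has automorphism group $\OO(S)^\times$. We do not know whether (1) remains true when $S$ has a singular point at which $\G$ is not tame.

Section \ref{GenericSection} translates extensions into generic cocycles, an idea which goes back to Weil's birational group laws and appears in \cite[\S8]{BD}. Section \ref{SymbolSection} provides the substitute for the Gersten resolution. We build local symbols in the manner of Rosenlicht and Serre \cite{Ser}, using the motivic cohomology of singular schemes due to Elmanto--Morrow \cite{EM} and Bouis \cite{Bo1,Bo2}. The main point is that residues of $K_2$-classes can be glued once they are pushed forward along a map which is locally constant to high order. Section \ref{GmSection} uses this to treat $\Gm$. Section \ref{SplitSection} passes to split groups by the methods of Steinberg \cite{Ste} and \cite[\S6]{BD}. Section \ref{DescentSection} extends to our base rings the Galois descent of Colliot-Th\'el\`ene and Suslin used in \cite[\S2]{BD}; as in Kahn \cite{Kah}, it is deduced from the motivic complex of weight two.

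\section*{Preliminaries}

\subsection*{Sheaves and group schemes}

Reductive groups are as in \cite{SGA3}. Big sites consist of finitely presented schemes. A functor is \defined{finitary} if it commutes with filtered colimits of rings, and sheaves are evaluated on arbitrary algebras by finitary extension. Over an affine base our topoi are coherent, so their cohomology and their categories of extensions are finitary in the base ring.

An open subset of a smooth $S$-scheme is called \defined{dense} if it is dense in every fibre. Let $R$ be semilocal, and let $X$ be a smooth affine $R$-scheme with geometrically connected fibres. Then $R(X)$ denotes the semilocal ring of $X$ at the generic points of its closed fibres; its spectrum is the limit of the dense open subsets. For any ring $A$, write $A(u)$ for the localization of $A[u]$ at the polynomials whose coefficients generate $A$. Put $\Lambda=\ZZ(u)$. All residue fields of a $\Lambda$-algebra are infinite.

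\subsection*{Motivic cohomology}

Let $\ZZ(n)$ be Bouis's motivic complex on quasi-compact quasi-separated schemes. Write $H^{i,n}_W(X)$ for its cohomology with supports in $W$. We use the following facts, in which $\ell$ is any prime.

\begin{enumerate}
\item[(M1)] The $\ZZ(n)$ are finitary Nisnevich sheaves with a graded-commutative product. Rationally, $\ZZ(n)[2n]$ is a natural direct summand of K-theory \cite[Theorems C and 4.1]{Bo1}.

\item[(M2)] The group $H^{i,1}(X)$ is $0$ for $i\le0$, is $\OO(X)^\times$ for $i=1$, and is $\Pic(X)$ for $i=2$. The classes $1$ and $c_1(\OO(1))$ identify $\ZZ(n)(\PP^1_X)$ with $\ZZ(n)(X)\oplus\ZZ(n-1)(X)[-2]$ \cite[Example 2.15, Theorem F]{Bo2}.

\item[(M3)] There is a fibre sequence
$$\ZZ(n)/\ell\to\FF_\ell(n)^{\mathrm{syn}}\to L_{\mathrm{cdh}}\tau^{>n}\FF_\ell(n)^{\mathrm{syn}},$$
where syntomic cohomology $\FF_\ell(n)^{\mathrm{syn}}$ is a finitary \'etale sheaf \cite[Theorem 5.10]{Bo1}. The functor $\tau^{>n}\FF_\ell(n)^{\mathrm{syn}}$ takes the same value on $A$ and $A/I$ for a henselian pair $(A,I)$ \cite[proof of Proposition 2.7]{Bo2}.

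\item[(M4)] For a local ring $A$, we have $H^{3,2}(A)=0$, and $\tau^{\le n}\ZZ(n)(A)$ is the left Kan extension of classical motivic cohomology from smooth $\ZZ$-algebras \cite[Corollaries 2.10 and 2.12]{Bo2}. In degrees $\le n$, the theory is the classical one on smooth $\ZZ$-schemes and on fields \cite{Bo2,EM}.

\item[(M5)] If $\ell$ is invertible on $X$, or if $X$ is regular, then
$$H^i(X,\ZZ(2)/\ell)=H^i_{\mathrm{\acute et}}(X[1/\ell],\mu_\ell^{\otimes2})\qquad(i\le1).$$
This follows from (M3) and \cite[Theorem 1.8]{BM2}. On regular $\FF_\ell$-schemes both sides vanish, since there $\FF_\ell(2)^{\mathrm{syn}}=\Omega^2_{\log}[-2]$.
\end{enumerate}

Put $\F(X)=H^{2,2}(X)$, and write $\{a,b\}$ for the product of two units. The Zariski sheaf associated to $\F$ is $\K$, compatibly with symbols. Indeed, connective K-theory is left Kan extended from smooth $\ZZ$-algebras \cite[Appendix A]{EHKSY}. Kan extension of the classical motivic filtration thus gives natural maps $K_2(A)\leftarrow\pi_2\mathrm{Fil}^2(A)\to\F(A)$. For local $A$, the spectrum $\mathrm{Fil}^n(A)$ is $n$-connective and the first two graded pieces are $\ZZ$ and $A^\times[1]$. By (M4), both maps are then bijective.

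We write $\F$ additively, except inside a central extension.

\section{Generic cocycles}\label{GenericSection}

\subsection{Two topologies}

Call a ring $A$ \defined{rich} if every dense open subset of every $\Af^n_A$ has an $A$-point. Semilocal rings with infinite residue fields are rich. So is every ring $A(u)$: a dense open set contains the nonvanishing locus of a polynomial with unit content, and one substitutes rapidly increasing powers of $u$ for the variables.

Let $\rho$ be the topology on affine schemes whose covers are the maps $U\to X$, with $U$ a dense affine open subset of some $\Af^n_X$. Let $\rho'$ be the topology generated by $\rho$ and the Zariski topology. Covers of rich rings split. Hence rich rings are points for $\rho$, and rich local rings are points for $\rho'$. The rings $A(u)$, respectively $\OO_{X,x}(u)$, form conservative families of points.

The $\rho$-sheaf associated to $\F$ has the same values on rich rings, and we call it $\F$ too. Write $\CExt^\rho_R(\G)$ for the category of central extensions of $\G$ by this sheaf.

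\begin{lemma}\label{Density}
Let $\G$ be reductive over a semilocal $\Lambda$-algebra $R$. Assume that $\G$ is split, or that $R$ is local and $\G$ splits over a finite \'etale cover. If $A$ is a rich $R$-algebra, then every dense open subset of $\G^n_A$ has an $A$-point.
\end{lemma}
\begin{proof}
It suffices to find a fibrewise dominant map to $\G$ from a dense open subset of an affine space. In the split case, use the big cell.

In the other case, the radical of $\G$ is isotrivial, and hence so is every maximal torus. Each maximal torus is therefore a quotient of an induced torus, which is open in an affine space. Let $k$ be the residue field. Regular elements of $\operatorname{Lie}(\G_{\mathrm{ad}})(k)$ lift to $R$ and determine maximal tori over $R$ \cite[XIV, \S3]{SGA3}. The closed fibres of these tori have Zariski dense union in $\G_k$. So the product map from some finite list of them is dominant on the closed fibre. It is then flat on a dense open set, and hence dominant on every fibre.
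\end{proof}

\subsection{General position}

\begin{lemma}\label{Generic}
Let $\G$ and $R$ be as in Lemma \ref{Density}. Let $\mathbf A$ be an abelian $\rho$-sheaf, or an abelian $\rho'$-sheaf if $R$ is local. Then the inhomogeneous cochain complex
$$\mathbf A(R)\xrightarrow{0}\mathbf A(R(\G))\to\mathbf A(R(\G^2))\to\mathbf A(R(\G^3))\to\cdots$$
has $H^1=\Hom(\G,\mathbf A)$, and its $H^2$ classifies central extensions of $\G$ by $\mathbf A$.
\end{lemma}
\begin{proof}
Put $X=\G$. Let $\Omega_3\subset X^4$ be a quasi-compact dense open set, stable under permutations, and let $\Omega_p\subset X^{p+1}$ be its projections. For $A$ rich, the complex
\begin{equation}\label{Resolution}
\ZZ[\Omega_3(A)]\to\ZZ[\Omega_2(A)]\to\ZZ[\Omega_1(A)]\to\ZZ[\Omega_0(A)]\to\ZZ\to0
\end{equation}
is exact. Indeed, for $\omega\in\Omega_p(A)$ the condition $(x,\omega)\in\Omega_{p+1}$ defines a dense open subset of $X_A$, so every cycle bounds a cone.

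Take $\Omega_3$ stable under left translation as well. Then \eqref{Resolution} is a partial resolution of $\ZZ$ by sheaves of $\G$-modules, and $\operatorname{Ext}^q_{\G}(\ZZ[\Omega_p],\mathbf A)=H^q(\G\backslash\Omega_p,\mathbf A)$. As $\Omega_3$ shrinks, this tends to $H^q(R(\G^p),\mathbf A)$, which is zero for $q>0$. So the cochain complex computes $\operatorname{Ext}^i_{\G}(\ZZ,\mathbf A)$ for $i\le2$, which is the assertion.
\end{proof}

Explicitly, an extension has a section $\sigma$ over a dense open set, and its \defined{generic cocycle} is $\sigma(x)\sigma(y)\sigma(xy)^{-1}$.

\begin{proposition}\label{Compare}
Over any scheme, $\K$ is a $\rho'$-sheaf, and its $\rho'$-torsors are Zariski-locally trivial. Thus $\CExt(\G,\K)$ is a $\rho'$-stack. If $R$ is a local $\Lambda$-algebra and $\G$ splits over a finite \'etale cover, then sheafification is an equivalence $\CExt^\rho_R(\G)\to\CExt_R(\G,\K)$.
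\end{proposition}
\begin{proof}
Let $A$ be a local ring. Using \eqref{Resolution} with $X=\Af^1_A$, the first assertion reduces to the exactness of
$$0\to K_2(A)\to K_2(A(u_0))\to K_2(A(u_0,u_1))\to K_2(A(u_0,u_1,u_2)).$$
If the residue field is infinite, specialize the first variable of a cocycle identity at a general element of $A$. If it is finite, we use transfers as in Kerz \cite{Ker}. For any prime $\ell$ there is an infinite tower of local finite \'etale extensions of $A$, each step having degree $\ell$. A cohomology class of the complex dies in the union, and so is killed by a power of $\ell$. Using two primes shows that it is zero.

The last assertion follows from Lemma \ref{Generic}, because the rings $R(\G^p)$ are local.
\end{proof}

\section{Local symbols}\label{SymbolSection}

\subsection{Dilation and integration}

For a function $h$ on $X$, let $[h]\in H^{2,1}_{V(h)}(X)$ be the boundary of the unit $h$ on $X-V(h)$. This class is compatible with all pullbacks. An effective Cartier divisor $z$ likewise has a class $[z]$, and we fix signs so that $[z]$ maps to $c_1(\OO(z))$.

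The next lemma is a motivic form of the localization principle of Vorst \cite{Vor}.

\begin{lemma}\label{Dilation}
Let $I=(P_1,\dots,P_r)$ be an ideal in a ring $B$, let $W=V(I)$, and let $\alpha\in H^{*,*}_W(B)$. There is an integer $k$ such that, for every $B$-algebra $C$ and every $h\in I^kC$,
$$\alpha\cup(1+h)=0\ \text{ in }H^{*,*}_W(C),\qquad \alpha\cup[v-h]=\alpha\cup[v]\ \text{ in }H^{*,*}_{W\times0}(C[v]).$$
\end{lemma}
\begin{proof}
Fix $P\in I$, and let $B'=B\oplus sB_P[s]$ be the colimit of copies of $B[s]$ under $s\mapsto Ps$. We claim that $B\to B'$ is an isomorphism on motivic cohomology with supports in $V(P)$. Equivalently, $\ZZ(n)$ satisfies excision for the Milnor square $B'=B\times_{B_P}B_P[s]$. It is enough to check this rationally and modulo each prime $\ell$.

The map $B\to B'$ is flat and is an isomorphism modulo $P$. So the rational statement follows from (M1) and excision in K-theory \cite[Theorem 7.1]{TT}.

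Modulo $\ell$, we use (M3). A finitary, bounded below cdh sheaf satisfies Milnor excision if it does so for the squares $V=V_{\mathfrak p}\times_{\kappa(\mathfrak p)}V/\mathfrak p$, with $V$ a henselian valuation ring \cite[\S3.3]{EHIK}. This applies to the last term of (M3), because $(V,\mathfrak p)$ and $(V_{\mathfrak p},\mathfrak p)$ are henselian pairs. The middle term is an extension of $\ell$-adic formal syntomic cohomology by the \'etale cohomology of a torsion sheaf \cite[Remark 8.4.4]{BL}. The latter satisfies Milnor excision \cite{BM1}. The former is naturally built, by finitely many shifts and extensions, from the functors $(\bigwedge^jL_{-/\ZZ})/\ell$; see \cite[\S5]{AMMN} and \cite[Remark 5.5.8]{BL}. These functors satisfy the claim, since $P$ acts invertibly on $B'/B$ and on $L_{B'/B}=\Omega^1_{B'/B}$.

By Zariski descent, the claim also holds with supports in $W$. By finitariness, any $\beta\in H^{*,*}_W(B[s])$ therefore satisfies $\beta(P^ms)=\beta(0)$ for large $m$. Now let $\beta\in H^{*,*}_W(B[s_1,\dots,s_r])$. Replace each $s_j$ by $\sum_is_{ij}$, and dilate the variables $s_{ij}$ by powers of $P_i$, one at a time. We find $m$ such that $\beta(h_1,\dots,h_r)=\beta(0)$ whenever all $h_j\in I^mC$. Apply this to $\alpha\cup(1+\sum s_jP_j)$, and, over $B[v]$ with the ideal $(I,v)$, to $\alpha\cup[v-\sum s_jP_j]$.
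\end{proof}

For the rest of this section all schemes are Noetherian. Let $W\subset\Af^N_X$ be closed and finite over $X$, with image $W'$. By excision, a class supported on $W$ is a class on $(\PP^1_X)^N$ supported over $W'$. Taking the coefficient of the product of the hyperplane classes, by (M2), defines a map of complexes
$$\int\colon R\Gamma_W(\Af^N_X,\ZZ(n+N))[2N]\to R\Gamma_{W'}(X,\ZZ(n)).$$
It commutes with base change, is linear over classes from $X$, and can be computed one variable at a time in any order. For $N=1$ it is invariant under $\mathrm{GL}_2(X)$.

\begin{lemma}\label{Evaluate}
Let $\beta$ be a class, possibly with supports, on a neighbourhood of the section $t=a$ of $\Af^1_X$. Then $\int\beta\cup[t-a]=\beta|_{t=a}$.
\end{lemma}
\begin{proof}
Take $a=0$, and put $\gamma(s)=\int\beta(st)\cup[t]$. This is a class on $X\times\Af^1$, supported over the support of $\beta|_{t=0}$. By invariance under scaling, $\gamma-\gamma(1)$ vanishes where $s$ is invertible. So it extends to a class on $X\times\PP^1$ which vanishes at $\infty$. By (M2), such a class is a multiple of $c_1(\OO(1))$, and hence is zero on $X\times\Af^1$. Thus $\gamma(1)=\gamma(0)=\beta|_{t=0}$.
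\end{proof}

\subsection{Gluing residues}

Let $Z\subset\Af^N_R$ be closed and finite over $R$. For $W$ locally closed in $Z$, put
$$M(W)=R\Gamma_W(\Af^N_R,\ZZ(N+1))[2N+1].$$
On open subsets this is a sheaf of complexes on $Z$, and for $W$ closed, $M(W)$ is its complex of sections with supports in $W$. A class in $H^0M(Z)$ \defined{vanishes at} $z$ if it vanishes on a neighbourhood of $z$. Equivalently, it comes from a closed subset not containing $z$.

For an $R$-morphism $g=(g_j)\colon\Af^N\to\Af^{N'}$, integration over the source defines
$$g_*\colon M(W)\to M(g(W)),\qquad g_*\alpha=\int\alpha\cup\prod_j[v_j-g_j(t)],$$
naturally in the closed set $W$. If $g$ is injective on $Z$, this is a map of sheaves on $Z\cong g(Z)$. Interchanging integrals and using Lemma \ref{Evaluate}, we obtain on cohomology
\begin{equation}\label{Push}
(g'g)_*=g'_*g_*,\qquad\int g_*\alpha\cup\beta=\int\alpha\cup g^*\beta,
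\end{equation}
for any class $\beta$ defined near $g(W)$.

\begin{lemma}\label{Stationary}
Given $s\in\Spec R$ and $m\ge1$, there is a morphism $g\colon\Af^N\to\Af^{N'}$, universally injective on $Z$, with the following property. Let $\OO$ be a local finite \'etale $R_s$-algebra, and let $z\in Z_\OO$ be a closed point, purely inseparable over the closed point of $\Spec\OO$. Then $g$ is congruent modulo $\mm_z^m$ to a constant in $\OO^{N'}$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal of $Z$. Put $B=R[t_1,\dots,t_N]/I^m$ and $\bar B=B\otimes R_s/\mm_s^m$. Lift the largest \'etale subalgebra of $B\otimes\kappa(s)$ to an \'etale $R_s/\mm_s^m$-algebra $L$. There is a canonical map $L\to\bar B$, which is a universal homeomorphism on spectra. Let $B_0\subset B$ be the preimage of the image of $L$, and let the coordinates of $g$ lift generators of the finite $R$-module $B_0$.

For $R'$ \'etale over $R$, the module $B_0\otimes R'$ contains every idempotent of $B\otimes R'$. \'Etale locally, idempotents separate the points of any given geometric fibre of $Z$. Hence $g$ is universally injective on $Z$. Finally, the map $L\otimes\OO\to\OO[t_1,\dots,t_N]/\mm_z^m$ factors through a local factor with trivial residue extension. Its image therefore consists of constants.
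\end{proof}

\begin{proposition}\label{Glue}
Let $R$ be a countable Noetherian ring with $\Pic(R)=0$. Let $Z\subset\Af^1_R$ be finite over $R$ and contain disjoint sections $e,e'$. Put $Z^\circ=Z-(e\cup e')$.
\begin{enumerate}
\item The map $(R^\times)^2\to H^0M(Z)$, $(a,a')\mapsto a\cup[e]+a'\cup[e']$, is injective.
\item If $\alpha\in H^0M(Z)$ vanishes at each point of $Z^\circ$, then $g_*\alpha=g_*(a\cup[e]+a'\cup[e'])$ for some units $a,a'$ and some $g$ universally injective on $Z$.
\item Let $(O_i)$ be a finite open cover of $Z^\circ$. Let $\alpha_i\in H^0M(Z)$ be such that $\alpha_i-\alpha_j$ vanishes at each point of $O_i\cap O_j$. Then there exist $g$, universally injective on $Z$, and $\alpha\in H^0M(g(Z))$ which agrees with $g_*\alpha_i$ on $g(O_i)$ for every $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
List the points of $\Spec R$ as $s_1,s_2,\dots$, each occurring infinitely often. Put $Z_1=Z$. Choose $g_m$ by Lemma \ref{Stationary} for $(Z_m,s_m,m)$, and put $Z_{m+1}=g_m(Z_m)$. All the spaces $Z_m$ are homeomorphic to $Z$. Let $M_\infty$ be the homotopy colimit of their sheaves $M$ under the maps $g_{m*}$. It satisfies Mayer--Vietoris on $Z$.

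We first study the local cohomology of $M_\infty$ at a point $z$ over $s$. This is the colimit of the complexes $M(z_m)$ formed over $R_s$, where $z_m$ is the image of $z$. Choose a local finite \'etale $R_s$-algebra $(\OO,\mm)$ whose residue field is the separable closure of $\kappa(s)$ in $\kappa(z)$. The $z_m$ lift compatibly to points over $\OO$ with unchanged residue fields. By Nisnevich excision, we may replace $R_s$ by $\OO$ and the $z_m$ by these lifts, which are purely inseparable over $\OO/\mm$.

Let $\alpha\in H^jM(z_m)$, and take $k$ as in Lemma \ref{Dilation}. Choose $m'\ge\max(m,k)$ with $s_{m'}=s$. The composite $g=g_{m'}\cdots g_m$ is congruent to a constant $c$ modulo $\mm_{z_m}^k$. Applying Lemma \ref{Dilation} to one coordinate at a time gives
$$g_*\alpha=\int\alpha\cup\prod_i[v_i-c_i]=\Big(\int\alpha\Big)\cup\prod_i[v_i-c_i].$$
Hence $\int$ embeds the $j$th local cohomology of $M_\infty$ at $z$ in $H^{j+1,1}_\mm(\OO)$. By (M2), this group vanishes for $j<0$.

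It follows that $H^jM_\infty(W)=0$ for $j<0$ and every locally closed $W$. Indeed, a class vanishes near a generic point of $W$, so it comes from a proper closed subset, and Noetherian induction applies. In particular, $O\mapsto H^0M_\infty(O)$ is a sheaf on $Z$.

Multiplication by $[e]$ gives a map of sheaves from $\ZZ(1)[1]$ on $\Spec R$ to the sections of $M_\infty$ supported on $e$. On local cohomology it is a section of the injection $\int$, and so is bijective. By the same induction, it is an equivalence. The same holds for $e'$, and we obtain an exact sequence
$$0\to(R^\times)^2\to H^0M_\infty(Z)\to H^0M_\infty(Z^\circ)\to\Pic(R)^2=0.$$
Together with the sheaf property, this proves all three assertions in the colimit. Finitely many classes and equalities are realized at a finite stage.
\end{proof}

\subsection{Symbols on the projective line}\label{Symbols}

Now let $R$ be semilocal and essentially of finite type over $\Lambda$. A \defined{test algebra} is a flat semilocal $R$-algebra $A$, essentially of finite type. For $\alpha\in H^0M(Z)$, and a unit $f$ of the semilocal ring of $\Af^N_A$ along $Z_A$, define the \defined{local symbol}
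$$(\alpha,f)=\pm\int\alpha\cup f\in\F(A).$$
The sign is universal, and is fixed by \eqref{Reciprocity} below.

For $W\subset Z$ closed, let $U^m_W(A)$ be the group of such units which are congruent to $1$ modulo the $m$th power of the ideal of $W$. A statement holds for $f$ \defined{deep along} $W$ if there is an $m$ such that it holds for all test algebras $A$ and all $f\in U^m_W(A)$.

Units lift along surjections of semilocal rings. So for ideals $I,J$ of such a ring, the sequence
$$1\to(1+I\cap J)^\times\to(1+I)^\times\times(1+J)^\times\to(1+I+J)^\times\to1$$
is exact. By the Artin--Rees lemma and flatness, the sequence of inverse systems
\begin{equation}\label{Units}
1\to U^\bullet_{W\cup W'}\to U^\bullet_W\times U^\bullet_{W'}\to U^\bullet_{W\cap W'}\to1
\end{equation}
is therefore pro-exact, uniformly in $A$.

\begin{lemma}\label{Deep}
\begin{enumerate}
\item If $\alpha$ vanishes at each point outside $W$, then $(\alpha,f)=0$ for $f$ deep along $W$.
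\item Let $W_1,\dots,W_r$ be closed, and suppose that $\alpha_i-\alpha_j$ vanishes at each point outside $W_i\cup W_j$. Then there is a homomorphism $\mu$ to $\F(A)$, natural in $A$ and defined on units deep along $\bigcap W_i$, such that $\mu(f)=(\alpha_i,f)$ for $f$ deep along $W_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the class $\alpha$ comes from each of finitely many closed sets whose intersection lies in $W$. By \eqref{Units}, $f$ is a product of units, each deep along one of these sets. Lemma \ref{Dilation} applies to each factor.

For (2), suppose that $\mu$ has been defined for $W'=W_1\cap\dots\cap W_{r-1}$. A unit deep along $W'\cup W_r$ is a product of units deep along the sets $W_i\cup W_r$. By (1), $\mu$ and $(\alpha_r,-)$ agree on it. Now \eqref{Units} glues them.
\end{proof}

A closed subset $Z\subset\PP^1_R$, finite over $R$, misses some section. So the above applies to $Z$, and its local symbols do not depend on the affine coordinate. An element $\phi\in\F(R(t))$ is represented on $\PP^1-Z$ for $Z$ large enough, and has a boundary $\partial\phi\in H^0M(Z)$.

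Suppose that $\phi$ is the generic value of a section of the $\rho$-sheaf $\F$ over a dense open set $O$. Then, for $Z$ large enough,
\begin{equation}\label{Regular}
\partial\phi\text{ vanishes at each point of }Z\cap O.
\end{equation}
Indeed, the semilocal ring at a point $z\in O$ and at the generic points of the closed fibres is rich. So $\phi$ is represented by a motivic class on a dense open neighbourhood of $z$. Finitely many such neighbourhoods cover $O$, and we choose $Z$ so that the representatives agree outside it.

For a relative divisor $z$ on $\PP^1_A$ disjoint from $Z_A$, put $\phi(z)=\int\phi\cup[z]$. For a section this is the usual value, by Lemma \ref{Evaluate}. For constant $\phi$ it is $\deg(z)\phi$. Let $f$ be a rational function with relative divisor disjoint from $Z_A$. The boundary of $\phi\cup f$ maps to zero in $H^{4,3}(\PP^1_A)$, which gives the reciprocity law
\begin{equation}\label{Reciprocity}
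\phi(\Div f)=(\partial\phi,f).
\end{equation}

\section{The multiplicative group}\label{GmSection}

Until \S\ref{Invariants}, the base $R$ is a connected semilocal $\Lambda$-algebra, and sheaves are $\rho$-sheaves. All statements are finitary. In the proofs we may therefore assume that $R$ is essentially of finite type over $\Lambda$, and so countable and Noetherian. The sets $Z\subset\PP^1$ will always contain $0$ and $\infty$, which play the roles of $e$ and $e'$. The \defined{$n$-jets} of a unit along $Z$ are its classes modulo $t^n$ at $0$ and modulo $t^{-n}$ at $\infty$.

\subsection{Homomorphisms}

We prove slightly more than $\Hom(\Gm,\F)=R^\times$, for later use with coroots.

\begin{proposition}\label{HomGm}
Let $\phi\colon\Gm\to\F$ be a map of sheaves of sets with $\phi(x^2t)=\phi(x^2)+\phi(t)$. Then $\phi(t)=\{t,a\}$ for some $a\in R^\times$. The element $\{t,a\}\in\F(R(t))$ determines $a$.
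\end{proposition}
\begin{proof}
The last assertion is Proposition \ref{Glue}(1), since $\partial\{t,a\}=\pm(a\cup[0]-a\cup[\infty])$.

By \eqref{Regular} and Lemma \ref{Deep}, for large $Z$ and $n$, the symbol $(\partial\phi,f)$ depends only on the $n$-jets of $f$. The resulting homomorphism on jets does not change when $Z$ is enlarged. It is invariant under $t\mapsto x^2t$ for $x\in R^\times$, because $\phi(x^2t)-\phi(t)$ is constant. Choose $x$ with $x^{2j}-1$ invertible for $0<j<n$. Then $f\mapsto f(x^2t)/f(t)$ is bijective on jets with constant term $1$. Hence $(\partial\phi,f)$ depends only on $f(0)$ and $f(\infty)$.

Take $g$ as in Proposition \ref{Glue}(2). The sections $g(0)$ and $g(\infty)$ are disjoint, so units of the form $f_0\circ g$ take arbitrary values at $0$ and $\infty$. Evaluating on them by \eqref{Push}, we find $a,a'\in R^\times$ with
$$(\partial\phi,f)=\{f(0),a\}+\{f(\infty),a'\}\quad\text{for all }f.$$
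Take $A=R(y)$ and $f=(t-y)/(t-y_0)$, with $y_0\in R^\times$ general. By \eqref{Reciprocity}, $\phi(y)-\phi(y_0)=\{y/y_0,a\}$.

So, after subtracting $\{-,a\}$, we may assume that $\phi$ is constant on a dense open set $V$. Work over a rich ring. Given $x$, choose $t$ with $t,x^2t\in V$; this gives $\phi(x^2)=0$. Given $t$, choose $x$ with $x^2t\in V$; this shows that $\phi$ is constant. Since $\phi(1)=0$, we get $\phi=0$.
\end{proof}

\begin{lemma}\label{Bimult}
If $\beta\in\F(R(x,y))$ is generically a homomorphism in each variable, then $\beta=q\{x,y\}$ for a unique $q\in\ZZ$.
\end{lemma}
\begin{proof}
By Lemma \ref{Generic} and Proposition \ref{HomGm} over $R(x)$, we have $\beta=\{y,a(x)\}$ for a unique $a\in R(x)^\times$. Uniqueness over $R(x,x')$ gives $a(xx')=a(x)a(x')$. By Lemma \ref{Generic} again, $a$ is an endomorphism $x\mapsto x^{-q}$ of $\Gm$.
\end{proof}

\subsection{Extensions}

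We shall average a cocycle over a divisor of degree one which is nearly invariant under translation.

\begin{proposition}\label{ExtGm}
Every central extension $\E$ of $\Gm$ by $\F$ is given by the cocycle $\{x,y\}^q$, for a unique $q\in\ZZ$.
\end{proposition}
\begin{proof}
The commutator $\{x,y\}^{2q}$ determines $q$. For existence, choose a section $\sigma$ over a dense open set $V$, with generic cocycle $c$. Finitely many translates $V_i$ of $V$ by elements of $R^\times$ cover $\Gm$. Lifting these elements to $\E(R)$, we obtain sections $\sigma_i$ over $V_i$. Put $W_i=\PP^1-V_i$, $\phi_i=\sigma\sigma_i^{-1}\in\F(R(t))$, and $\alpha_i=\partial\phi_i$. By \eqref{Regular}, for large $Z$, the class $\alpha_i-\alpha_j$ vanishes at each point outside $W_i\cup W_j$.

\emph{Step 1: a symbol attached to $\sigma$.} Lemma \ref{Deep} gives $\mu$ on units deep along $\{0,\infty\}$. Take $g$ and $\alpha$ from Proposition \ref{Glue}(3). A unit $f_0$ deep along $g(\{0,\infty\})$ is a product of units deep along the sets $g(W_i)$. So Lemma \ref{Deep}(1) and \eqref{Push} give
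\begin{equation}\label{Agree}
\mu(f_0\circ g)=(\alpha,f_0).
\end{equation}
Fix $m$ large. A unit $f$ with constant $m$-jets can be written as $f_1\cdot(f_0\circ g)$, where $f_1$ has trivial $m$-jets and $f_0$ is constant to order $m$ at $g(0)$ and at $g(\infty)$. Put $\mu(f)=\mu(f_1)+(\alpha,f_0)$. By \eqref{Agree} this is well defined. It extends $\mu$ to a natural homomorphism on all units with constant $m$-jets.

\emph{Step 2: translation.} Work over $R(x)$, with a sufficiently large $Z'\supset Z\cup x^{-1}Z$. For a unit $f$ along $Z'$ with constant $m$-jets, put
$$\beta(f)=(\partial c(x,-),f)-\mu(f)+\mu(f(t/x)).$$
For $f$ deep along $W_i\cup x^{-1}W_j$, this is the symbol of $f$ with the boundary of
$$c(x,t)-\phi_i(t)+\phi_j(xt)=\sigma(x)\sigma_i(t)\sigma_j(xt)^{-1}.$$
The right side is a section over $V_i\cap x^{-1}V_j$, so that symbol is zero. The sets $W_i\cup x^{-1}W_j$ have intersection $\{0,\infty\}$. By \eqref{Units}, there is $n\ge m$ such that $\beta$ kills all units with trivial $n$-jets. Write $\beta(x,y)$ for its value on any unit whose $n$-jets are the constants $1$ at $0$ and $y^{-1}$ at $\infty$. This is a natural homomorphism in $y$.

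\emph{Step 3: averaging.} For general $a\in R^\times$, put
$$h(t)=\frac{1-at^{n+1}}{1-at^n},\qquad z=\Div(h)|_{\Gm},\qquad f_y(t)=\frac{h(t/y)}{h(t)}.$$
The divisor $z$ has degree one. We choose $a$ so that $z$ avoids $Z'$ and lies in an open set on which the identity
$$c(x,y)+c(xy,t)=c(x,yt)+c(y,t)$$
holds over $R(x,y)$. This excludes finitely many values of $a$ in each residue field. The $n$-jets of $f_y$ are $1$ and $y^{-1}$, and
$$\Div f_y=yz-z,\qquad f_{xy}(t)=f_x(t)f_y(t/x).$$
By \eqref{Reciprocity} and the definition of $\beta$,
$$c(x,yz)-c(x,z)=\beta(x,y)+\mu(f_x)+\mu(f_y)-\mu(f_{xy}).$$
Put $b(x)=c(x,z)+\mu(f_x)$. Evaluating the cocycle identity on $z$ now gives
$$c(x,y)=b(x)+b(y)-b(xy)+\beta(x,y).$$
Thus $\beta$ is a cocycle cohomologous to $c$. Being a homomorphism in $y$, it is also one in $x$, by the cocycle identity. Lemmas \ref{Bimult} and \ref{Generic} finish the proof.
\end{proof}

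\section{Split groups}\label{SplitSection}

\subsection{Tori}\label{Tori}

Let $\E$ be a central extension by $\F$ of $\T=\Gm^r$, with cocharacter lattice $Y$. Proposition \ref{ExtGm} describes its restriction to each factor, and Lemma \ref{Bimult} describes the commutator of two factors. So $\E$ is given by a cocycle $\prod_{i,j}\{x_i,y_j\}^{c_{ij}}$. Let $Q$ be the quadratic form of the matrix $(c_{ij})$. The commutator of lifts of $y(a)$ and $y'(b)$ is $\{a,b\}^{B_Q(y,y')}$. Hence $Q$ depends only on $\E$. Every $Q$ occurs, and $Q=0$ forces $\E$ to split.

Let $D$ be the set of maps of sheaves $s\colon\Gm\to\E$ which lift some $y\in Y$ and satisfy
\begin{equation}\label{DefD}
s(a)s(b)=s(ab)\{a,b\}^{Q(y)}.
\end{equation}
The commutator formula shows that $D$ is a group under pointwise multiplication. By Proposition \ref{HomGm}, it is an extension of $Y$ by $R^\times$, where $a$ corresponds to $\{-,a\}$. Its commutator is $(-1)^{B_Q}$, because $\{t,t\}=\{t,-1\}$. (By Proposition \ref{HomGm}, this identity can be checked over the local rings of $R$, where it holds in $K_2$.) The automorphism groups of $\E$ and of $D$ are both $\Hom(Y,R^\times)$.

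It follows that $\E\mapsto(Q,D)$ is an equivalence onto the Picard category of such pairs.

\subsection{Reductive groups}

Let $\G$ be split, with split maximal torus $\T$, simple roots $\Delta$, and a Chevalley system of root parametrizations. Let $\E\in\CExt^\rho_R(\G)$, and let $(Q,D)$ be the invariants of its restriction to $\T$. Conjugation by the normalizer of $\T$ shows that $Q$ is Weyl-invariant. We compute with points in a rich $R$-algebra $A$. The big cell generates $\G(A)$, by Lemma \ref{Density}.

The next lemma is a case of the weight argument of Nesterenko and Suslin \cite{NS}.

\begin{lemma}\label{Unipotent}
Let $\U$ be the unipotent radical of a Borel subgroup containing $\T$, or a root subgroup. Then $\E$ has a unique $\T$-equivariant splitting over $\U$.
\end{lemma}
\begin{proof}
First let $\kappa$ be a biadditive map on $A\times A$, with $\kappa(x^ma,x^nb)=\kappa(a,b)$ for all $x\in R^\times$, where $m,n>0$. We claim that $\kappa=0$. For $I\subset\{1,\dots,m+1\}$, put $x_I=x_0+\sum_{i\in I}x_i$. Then $\sum(-1)^{|I|}x_I^m=0$. The rational function $\epsilon=\sum(-1)^{|I|}x_I^{-n}$ is nonzero over every field, since its terms have distinct poles. So $\epsilon$ is a unit for general $x_i\in R$, and $\kappa(a,\epsilon b)=0$ proves the claim.

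The group $\U$ has a $\T$-stable central series with quotients $\G_{\mathrm a}$, on which a suitable cocharacter $\lambda$ acts with positive weights. Let $C$ be the group of $A$-points of its last term. Applying the claim along the series shows that the commutator pairing $\U(A)\times C\to\F(A)$ is trivial. So the preimage $\tilde C$ is central in the preimage of $\U(A)$. For general $x$, the endomorphism $\lambda(x)-1$ of $\tilde C$ kills $\F(A)$ and is bijective on $C$. Its image is a $\T(A)$-stable lift of $C$. Divide by it and use induction. For uniqueness, note that $\lambda(x)-1$ is surjective on each root group, so an invariant homomorphism $\U(A)\to\F(A)$ is trivial.
\end{proof}

We obtain canonical lifts $x_\alpha\colon\G_{\mathrm a}\to\E$, compatible with conjugation by the normalizer of $\T$. Define
$$w_\alpha(a)=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a),\qquad h_\alpha(a)=w_\alpha(a)w_\alpha(1)^{-1}.$$
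Conjugation by $t\in\T(A)$ sends $w_\alpha(b)$ to $w_\alpha(\alpha(t)b)$, and so
\begin{equation}\label{Conj}
{}^th_\alpha(b)=h_\alpha(\alpha(t)b)\,h_\alpha(\alpha(t))^{-1}.
\end{equation}

\begin{lemma}\label{Coroot}
The map $h_\alpha$ belongs to $D$.
\end{lemma}
\begin{proof}
Put $q=Q(\alpha^\vee)$. For $t=\alpha^\vee(a)$, the left side of \eqref{Conj} is $\{a,b\}^{2q}h_\alpha(b)$. Hence $h_\alpha(b)h_\alpha(a^2)=h_\alpha(a^2b)\{b,a^2\}^q$. If $s\in D$ lies over $\alpha^\vee$, then $h_\alpha s^{-1}$ satisfies the hypothesis of Proposition \ref{HomGm}.
\end{proof}

\begin{lemma}\label{Extend}
Let $\sigma$ be a splitting of $\E$ over $\T$, with $\sigma\circ\alpha^\vee=h_\alpha$ for all $\alpha\in\Delta$. Then $\sigma$ extends uniquely to a splitting over $\G$.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma \ref{Unipotent}. Using that lemma, extend $\sigma$ to the big cell $\U^-\T\U^+$ as the product of the three splittings. Let $H$ be the set of $g\in\G(A)$ such that $\sigma(g\gamma)\sigma(\gamma)^{-1}$ is constant as $\gamma$ ranges over the $A$-points of some dense open set. By Lemma \ref{Density}, $H$ is a subgroup, and these constants define a splitting over $H$. Clearly $H$ contains $\U^-\T(A)$.

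Let $\alpha\in\Delta$ and $a\in A^\times$. Conjugating $w_\alpha(a)$ by itself gives $x_\alpha(a)=x_{-\alpha}(1/a)w_\alpha(a)x_{-\alpha}(1/a)$. Suppose that $d=1+ab$ is a unit, and use this identity for both $a$ and $a/d$. We get
$$x_\alpha(a)x_{-\alpha}(b)=x_{-\alpha}(1/a)\,h_\alpha(a)h_\alpha(a/d)^{-1}\,x_{-\alpha}(-d/a)\,x_\alpha(a/d),$$
which lies in the image of $\sigma$. Also $x_\alpha(a)$ normalizes the lift of the product of the negative root groups other than that of $-\alpha$, by Lemma \ref{Unipotent}. Hence $x_\alpha(a)\sigma(\gamma)$ lies in the image of $\sigma$ for $\gamma$ in a dense open set, and $H$ contains the image of $x_\alpha(a)$.

Thus $H$ contains representatives of the simple reflections, and so $H=\G(A)$. The splitting is natural in $A$, being determined on $\T(A)$ and on the root groups.
\end{proof}

\begin{proposition}\label{Pinned}
The functor $\E\mapsto(Q,D,(h_\alpha)_{\alpha\in\Delta})$ is an equivalence from $\CExt^\rho_R(\G)$ to the Picard category of pairs $(Q,D)$, with $Q$ Weyl-invariant, equipped with lifts of the simple coroots to $D$.
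\end{proposition}
\begin{proof}
The constructions respect Baer sums. Full faithfulness follows from \S\ref{Tori} and Lemma \ref{Extend}, applied to a Baer difference.

For essential surjectivity, suppose first that $\G$ is simply connected. An object of the target is then determined by $Q$, up to unique isomorphism, so we need only realize $Q$. By base change, we may assume that $R$ is a semilocalization of $\Lambda$. By (M4) and localization in classical motivic cohomology \cite{Gei}, there is an exact sequence of complexes
$$0\to\F(R(\G^\bullet))\to K_2(\QQ(u)(\G^\bullet))\to\bigoplus_{p\notin R^\times}\FF_p(u)(\G^\bullet)^\times\to0,$$
where the symbols $\{p,f\}$ give surjectivity. Over the field $\QQ(u)$, an extension with invariant $Q$ exists by \cite[Theorem 4.7]{BD}. By Lemma \ref{Generic}, the residues of its cocycle define central extensions of simply connected groups by $\Gm$ over fields. These split, so the class of the cocycle comes from $R$.

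In general, let $(Q,D,(h_\alpha))$ be given. Let $\E_\T$ be the extension of $\T$ with invariants $(Q,D)$. Let $\E_\SC$ be the extension, with invariant $Q|_{Y_\SC}$, of the simply connected cover $\G_\SC$ of the derived group. By \S\ref{Tori}, there is a map of extensions $\iota\colon\E_\SC|_{\T_\SC}\to\E_\T$ which matches the $h_\alpha$.

By the simply connected case over $R(\T)$, conjugation by the generic point of $\T$ lifts to $\E_\SC$. The lift spreads to a dense open set, whose points generate $\T(A)$. Lifts are unique because $\G_\SC(A)$ is perfect. So $\T$ acts on $\E_\SC$, and \eqref{Conj} holds for this action by Lemma \ref{Unipotent}. By Lemma \ref{Coroot}, that formula reads
$${}^th_\alpha(b)=h_\alpha(b)\{\alpha(t),b\}^{Q(\alpha^\vee)}.$$
The same formula holds in $\E_\T$, since Weyl invariance gives $B_Q(y,\alpha^\vee)=\langle\alpha,y\rangle Q(\alpha^\vee)$. Hence $\iota$ is $\T$-equivariant, and the elements $(e^{-1},\iota(e))$ form a normal subgroup of $\E_\SC\rtimes\E_\T$. The quotient is a central extension of $(\G_\SC\rtimes\T)/\T_\SC=\G$ with the given invariants.
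\end{proof}

\subsection{Three invariants over any base}\label{Invariants}

Let $S$ be any scheme, and suppose first that $(\G,\T)$ is split. By Proposition \ref{Compare}, the results above hold for extensions by $\K$ over local $\Lambda$-algebras. These rings give enough points for $\rho'$, and $\CExt(\G,\K)$ is a finitary $\rho'$-stack. So an extension over $S$ has a locally constant form $Q$. The solutions of \eqref{DefD} form an extension of sheaves $\Gm\hookrightarrow\mathscr D\twoheadrightarrow\mathscr Y$, with sections $h_\alpha$. The functor to the stack of data $(Q,\mathscr D,(h_\alpha))$ is an equivalence on stalks by Proposition \ref{Pinned}, and hence is an equivalence.

In particular, $\G_\SC$ has an extension with invariant $Q$, unique up to unique isomorphism. Define $\mathscr D_Q$ to be its sheaf $\mathscr D$. For an extension of $\G$, pullback to $\G_\SC$ then gives $f\colon\mathscr D_Q\to\mathscr D$. To give such a map is the same as to give the images of the $h_\alpha$ for $\alpha\in\Delta$. We have proved the following.

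\begin{thm}\label{SplitThm}
If $(\G,\T)$ is split over a scheme $S$, then $\BD_S\colon\CExt_S(\G,\K)\to\BD_S(\G,\T)$ is an equivalence.
\end{thm}

The definitions of $Q$, $\mathscr D$, $\mathscr D_Q$ and $f$ involve no choice of simple roots. They commute with base change and with isomorphisms of $(\G,\T)$. So \'etale descent defines them, and the functor $\BD_S$, for every pair $(\G,\T)$.

\begin{remark}
In \cite{BD,Wei}, the second invariant is obtained from all sections of the extension over cocharacters, by pushing out along a residue map which sends $\{t,a\}$ to $a$. Our $\mathscr D$ is a subgroup of those sections, and maps isomorphically to the pushout. The first invariants agree by the commutator formula. Thus $\BD_S$ is the usual functor over the bases considered there.
\end{remark}

\section{Descent}\label{DescentSection}

\subsection{Galois descent}

Let $\G$ be reductive over a local $\Lambda$-algebra $R$. Suppose that it splits over a connected finite \'etale Galois extension $R'$ with group $\Gamma$. Assume that $R$ is regular or that $|\Gamma|\in R^\times$. Put
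$$N^n=\F(R(\G^n))/\F(R),\qquad N'^n=\F(R'(\G^n))/\F(R').$$

\begin{lemma}\label{Hilbert}
We have $N^n=(N'^n)^\Gamma$ and $H^1(\Gamma,N'^n)=0$.
\end{lemma}
\begin{proof}
Put $X=\G^n$. Let $C$ be the cone of $\ZZ(2)(R)\to\ZZ(2)(R(X))$, and define $C'$ likewise over $R'$. By Lemma \ref{Density}, these maps are filtered colimits of split injections. So $H^2(C)=N^n$ and $H^2(C')=N'^n$, while $H^3(C)=0$ by (M4).

We claim that each prime $\ell$ dividing $|\Gamma|$ acts invertibly on $H^i(C')$ for $i\le1$. The fibres of $X$ are geometrically connected, so (M5) gives $H^i(C'/\ell)=0$ for $i\le0$. It remains to prove that $H^1(C')$ is $\ell$-divisible.

Represent a class by $\xi\in H^{1,2}(V)$, where $V\subset X_{R'}$ is dense open and $\xi$ vanishes along a section. By (M5), the reduction of $\xi$ modulo $\ell$ is a $\mu_\ell^{\otimes2}$-torsor $P$ over $V[1/\ell]$. Let $k$ be a geometric point of $R'[1/\ell]$. The field $k(X)$ is purely transcendental over $k$, so $H^{1,2}(k(X))=H^{1,2}(k)$ by localization and homotopy invariance over fields. Thus $P$ is trivial at the generic point of $V_k$, and hence on $V_k$. Lift the given section to $P$. The union of the connected components of the fibres which meet this lift is open \cite[15.6.5]{EGA}. It is \'etale over $V[1/\ell]$ and maps isomorphically on geometric fibres, so it trivializes $P$. Hence $\xi$ is divisible by $\ell$, proving the claim.

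Let $\Phi$ be the fibre of $C\to R\Gamma(\Gamma,C')$. By (M3) and \'etale descent for syntomic cohomology, $\Phi/\ell$ lies in degrees $\ge4$ for every prime $\ell$. By the claim, $|\Gamma|$ is invertible on $\tau^{\le1}C'$, and $\tau^{\ge2}C'$ is bounded below. So $R\Gamma(\Gamma,C')$ commutes with rationalization. By (M1) and Galois descent for rational K-theory, $\Phi\otimes\QQ=0$. Therefore $H^i(\Phi)$ is both torsion and torsion-free for $i\le4$, and so vanishes.

It follows that $H^i(C)=H^i(\Gamma,\tau^{\ge2}C')$ for $i=2,3$. For $i=2$ this is the first assertion. For $i=3$ it embeds $H^1(\Gamma,N'^n)$ in $H^3(C)=0$.
\end{proof}

\begin{proposition}\label{Galois}
Base change identifies $\CExt^\rho_R(\G)$ with the category of $\Gamma$-equivariant objects of $\CExt^\rho_{R'}(\G)$.
\end{proposition}
\begin{proof}
Constant cochains have no cohomology in positive degrees. So by Lemma \ref{Generic}, the two categories of extensions are the Picard categories attached to $\tau^{\le2}N^\bullet$ and $\tau^{\le2}N'^\bullet$. We have $N^0=N'^0=0$. Hence, by Lemma \ref{Hilbert}, the cone of $N^\bullet\to R\Gamma(\Gamma,N'^\bullet)$ lies in degrees $\ge3$. This is the assertion.
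\end{proof}

\subsection{The classification theorem}

Let $\mathsf B$ be the stack associated to $\CExt(\G,\K)$ on the big \'etale site of $S$. Its definition does not require a maximal torus.

\begin{thm}
Let $\G$ be a reductive group over a scheme $S$.
\begin{enumerate}
\item If for each $s\in S$ either $\OO_{S,s}$ is regular or $\G$ is tame at $s$, then $\CExt_S(\G,\K)\to\mathsf B(S)$ is an equivalence.
\item For any maximal torus $\T$, the three invariants identify $\mathsf B$ with $\BD(\G,\T)$.
\item If $S$ is connected and $\T$ splits over a finite \'etale cover, then $\BD_S$ is essentially surjective.
\end{enumerate}
In particular, under the hypothesis of (1), there is an equivalence of Picard categories
$$\BD_S\colon\CExt_S(\G,\K)\xrightarrow{\sim}\BD_S(\G,\T).$$
\end{thm}
\begin{proof}
The triples form an \'etale stack, and $(\G,\T)$ splits \'etale locally. So (2) follows from Theorem \ref{SplitThm}.

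In (1), both sides are finitary $\rho'$-stacks on smooth $S$-schemes. It suffices to compare them over the rings $R=\OO_{X,x}(u)$, with $X$ smooth over $S$. These rings inherit the hypothesis. A reductive group over a regular local ring splits over a finite \'etale cover \cite[XXIV, \S4.1]{SGA3}. So in either case we have $R'$ and $\Gamma$ as in Proposition \ref{Galois}. The functor $\CExt^\rho_{R'}(\G)\to\mathsf B(R')$ is $\Gamma$-equivariant. It is an equivalence by Proposition \ref{Pinned} and by (2), applied to a split maximal torus over $R'$. Passing to equivariant objects gives $\CExt^\rho_R(\G)\simeq\mathsf B(R)$. Proposition \ref{Compare} completes the proof of (1).

For (3), let $\xi$ be a triple over $S$. Choose split data $(\G_0,\T_0,\xi_0)$ over $\ZZ$ with the same geometric root datum and quadratic form. Let $\Gamma$ be the finite monodromy group of $\T$. Let $H$ be the fppf sheaf of those automorphisms of $(\G_0,\T_0,\xi_0)$ which act on the root datum through $\Gamma$. Triples with the same quadratic form are fppf-locally isomorphic. So $H$ has a composition series with factors $\Hom(Y/Y_\SC,\Gm)$, $\T_{0,\mathrm{ad}}$ and $\Gamma$, and $(\G,\T,\xi)$ is the twist of the split data by an $H$-torsor.

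In particular, $H$ is a flat affine group scheme of finite type over $\ZZ$. Embed it in some $\mathrm{GL}_n$. The quotient $X=\mathrm{GL}_n/H$ is a scheme \cite[Th\'eor\`eme 4.C]{Ana}, smooth over $\ZZ$, and it carries a $\mathrm{GL}_n$-equivariant group, torus and triple. Apply (1) and (2) to the regular schemes $X$, $\mathrm{GL}_n\times X$ and $\mathrm{GL}_n^2\times X$. They show that this triple comes from an equivariant extension by $\K$.

Since $\mathrm{GL}_n$-torsors are Zariski-locally trivial, the classifying map $S\to BH=[\mathrm{GL}_n\backslash X]$ lifts to $X$ locally for the Zariski topology. The equivariant structure glues the local pullbacks of the extension. The result is an extension over $S$ with invariants $\xi$.
\end{proof}

\begin{thebibliography}{EHKSY}

\bibitem[Ana]{Ana} S. Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France 33 (1973).

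\bibitem[AMMN]{AMMN} B. Antieau, A. Mathew, M. Morrow and T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

\bibitem[BL]{BL} B. Bhatt and J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BM1]{BM1} B. Bhatt and A. Mathew, \emph{The arc-topology}, Duke Math. J. 170 (2021).

\bibitem[BM2]{BM2} B. Bhatt and A. Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi 11 (2023).

\bibitem[Bo1]{Bo1} T. Bouis, \emph{Motivic cohomology of mixed characteristic schemes}, arXiv:2412.06635.

\bibitem[Bo2]{Bo2} T. Bouis, \emph{Weibel vanishing and the projective bundle formula for mixed characteristic motivic cohomology}, arXiv:2507.16501.

\bibitem[BD]{BD} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $\K$}, Publ. Math. IH\'ES 94 (2001), 5--85.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

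\bibitem[EHIK]{EHIK} E. Elmanto, M. Hoyois, R. Iwasa and S. Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. 379 (2021).

\bibitem[EHKSY]{EHKSY} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo and M. Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).

\bibitem[EM]{EM} E. Elmanto and M. Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem[Gei]{Gei} T. Geisser, \emph{Motivic cohomology over Dedekind rings}, Math. Z. 248 (2004).

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[Kah]{Kah} B. Kahn, \emph{Descente galoisienne et $K_2$ des corps de nombres}, K-Theory 7 (1993).

\bibitem[Ker]{Ker} M. Kerz, \emph{Milnor K-theory of local rings with finite residue fields}, J. Algebraic Geom. 19 (2010).

\bibitem[Li]{Li} Y. Li, \emph{Quillen's local parameter conjecture in dimension four}, arXiv:2610.13469.

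\bibitem[NS]{NS} Yu. Nesterenko and A. Suslin, \emph{Homology of the general linear group over a local ring, and Milnor's K-theory}, Math. USSR-Izv. 34 (1990).

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Groupes alg\'ebriques et corps de classes}, Hermann, 1959.

\bibitem[Ste]{Ste} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[TT]{TT} R. Thomason and T. Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[Vor]{Vor} T. Vorst, \emph{Localization of the K-theory of polynomial extensions}, Math. Ann. 244 (1979).

\bibitem[Wei]{Wei} M. H. Weissman, \emph{Covering groups and their integral models}, Trans. Amer. Math. Soc. 368 (2016), 3695--3725.

\bibitem[Zha]{Zha} Y. Zhao, \emph{\'Etale metaplectic covers of reductive group schemes}, arXiv:2204.00610.

\end{thebibliography}

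\end{document}
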